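\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tub}{Tub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Higman's embedding theorem fails for discrete quantum groups}
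\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a compact matrix quantum group of Kac type, defined over $\bQ$ and with solvable word problem, whose CQG algebra embeds in no finitely presented CQG algebra, nor even in one of type $\FP_2$. There is also a coamenable example. Thus the embedding theorems of Higman, Boone--Higman and Leary all fail for discrete quantum groups. The cause is a finiteness theorem: in a discrete quantum group of type $\FP_2$, every free orthogonal quantum subgroup of quantum dimension greater than $2$ has finitely generated centralizer and commensurator. For a family of twisted wreath products we determine exactly which members embed, and the answer is arithmetic.
\end{abstract}

\noindent{\em Keywords: compact quantum group, CQG algebra, finite presentation, Higman embedding theorem, Temperley--Lieb category, tube algebra}

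\tableofcontents

\section*{Introduction}

A CQG algebra is at once the algebra of representative functions on a compact quantum group and the group algebra of the dual discrete quantum group. Chirvasitu \cite{Chi} proved that these algebras form a locally finitely presentable category whose monomorphisms are the injective maps. In both respects this category resembles the category of discrete groups, which it contains. Its finitely presentable objects include compact Lie groups and their $q$-deformations, free quantum groups, and quantum automorphism groups of finite graphs. This paper is about the subobjects of finitely presentable objects.

For groups these are described by Higman's theorem \cite{Hig}: a finitely generated group embeds in a finitely presented one if and only if it is recursively presented. The Boone--Higman characterization of solvable word problem \cite{BH} rests on it. Leary \cite{Lea} showed that every countable group embeds in a group of type $\FP_2$, and versions for higher finiteness properties have recently appeared \cite{BM,Ope}. Belyaev \cite{Bel} proved Higman's theorem for associative algebras over finitely generated fields, and Lawvere has asked in which algebraic categories it holds (see \cite{nLab}).

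The closest results for quantum groups concern cocommutative subalgebras. By Higman's theorem together with \cite{Slo,DRS}, the group algebra of any recursively presented group embeds in the CQG algebra of the quantum automorphism group of a finite graph. Van Dobben de Bruyn and Slofstra \cite{DS} use such embeddings to prove a quantum Adian--Rabin theorem. We know of no earlier answer to the question of whether Higman's theorem itself extends to CQG algebras.

It does not. Take the tensor product of copies of $\mathcal O(O_3^+)$ indexed by $n\in\bZ$. Let $t$ shift the factors, and let $s$ act on the $n$-th factor by conjugating its fundamental matrix with the rational rotation through the argument of $(n+i)/(n-i)$. The crossed product
\[
 \Big(\bigotimes_{n\in\bZ}\mathcal O(O_3^+)\Big)\rtimes(\bZ\wr\bZ),\qquad \bZ\wr\bZ=\langle s,t\rangle,
\]
is a finitely generated CQG algebra of Kac type, defined over $\bQ$, with solvable word problem. By Belyaev's theorem it is a subalgebra of a finitely presented algebra. Nevertheless, \emph{it is not a Hopf $*$-subalgebra of any finitely presented CQG algebra, or even of one of type $\FP_2$} (Theorem \ref{th.higman}). In particular, its compact quantum group is not a quotient of the quantum automorphism group of any finite graph.

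The reason is that a free orthogonal quantum subgroup, however it is embedded, behaves like a vertex group in a graph product. It determines a ``wall'' in the ambient quantum group, and this wall is finite modulo the centralizer of the subgroup. In type $\FP_2$ the centralizer lies in a single coarse component of the wall, and is therefore finitely generated. This bounds the primes that can occur in the denominators of the rotations above.

Section \ref{se.prel} collects background. Section \ref{se.wall} proves the finiteness of the wall (Theorem \ref{th.wall}) by a von Neumann dimension count in Ocneanu's tube algebra. Section \ref{se.fg} deduces that centralizers and commensurators are finitely generated (Theorem \ref{th.fg}). Section \ref{se.appl} extracts the arithmetic obstruction, shows that for twisted wreath products like the one above it is the only one (Theorem \ref{th.wreath}), and gives the counterexamples.

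\section{Preliminaries}\label{se.prel}

We refer to \cite{NT} for compact quantum groups and rigid $C^*$-tensor categories. Tensor products of objects are written by juxtaposition, $d$ is the intrinsic (quantum) dimension, and $X\subset Y$ means that $X$ is isomorphic to a direct summand of $Y$. Tensor subcategories are full and closed under sums, summands and conjugates.

\subsection{CQG algebras and finiteness conditions}\label{subse.cqg}

A \emph{CQG algebra} is a Hopf $*$-algebra $B$ spanned by the coefficients of its finite-dimensional unitary comodules. An \emph{embedding} is an injective Hopf $*$-algebra map. Write $B(X)$ for the span of the coefficients $x_{ij}$ of a comodule $X$. Then $B(X)B(Y)=B(XY)$, and $B$ is the direct sum of the $B(X)$ over simple $X$. A functional $f\in B^*$ acts on $X$ by the matrix $f_X=(f(x_{ij}))$, and comodule maps intertwine these operators.

A CQG algebra is a finitely presentable object exactly when it is finitely presented as an algebra. The argument given for $A_u(Q)$ in \cite[\S2]{Chi} proves one direction. For the other, finitely presentable objects are built from the $A_u(Q)$ by finite colimits, and these are computed in $*$-algebras.

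An augmented algebra $B$ is \emph{of type $\FP_2$} if $B^+=\ker\eps$ is a finitely presented left $B$-module. This property passes to free products of two algebras. It also passes to the quotient by a finitely generated ideal $I\subseteq B^+$, because generators of $I$ generate the left module $I/IB^+$. In particular, finitely presented CQG algebras are of type $\FP_2$.

\begin{lemma}\label{le.fp1}
A CQG algebra of type $\FP_2$ is finitely generated.
\end{lemma}
\begin{proof}
We have $B^+=BB_1^+$ for some finitely generated Hopf $*$-subalgebra $B_1$. Write $B=B_1\oplus M$, where $M$ is the sum of the remaining $B(X)$. Since $MB_1\subseteq M$, the functional equal to $0$ on $B_1$ and to $\eps$ on $M$ kills both $BB_1^+$ and $1$. So it is zero, and $M=0$.
\end{proof}

\subsection{Free orthogonal quantum groups}\label{subse.orth}

Let $F\in GL_N(\bC)$ with $N\ge2$ and $F\ol F=\pm1$. The CQG algebra $A_o(F)$ is generated by the entries of a unitary matrix $v$ subject to $v=F\ol vF^{-1}$. Its fundamental comodule $V$ is self-conjugate, and the maps between its tensor powers are spanned by Temperley--Lieb diagrams \cite{Ban}. \emph{Throughout the paper we assume}
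\[
 \delta:=d(V)=\Tr(F^*F)>2.
\]
This excludes only $SU_{\pm1}(2)$. It holds for $O_N^+$ with $N\ge3$ and for $SU_q(2)$ with $0<q<1$.

The $*$-characters of $A_o(F)$ are the unitary matrices $g$ with $g=F\ol gF^{-1}$. For each of them $v\mapsto gvg^{-1}$ defines a Hopf $*$-automorphism, and $g\otimes g$ fixes the invariant vector of $VV$.

There is always a non-trivial one-parameter group of $*$-characters. If $F$ is not unitary, the Woronowicz characters provide one. If $F$ is unitary, the character group is a compact orthogonal or symplectic group. Differentiating, we obtain a functional $\xi$ with
\begin{equation}\label{eq.xi}
 \xi(ab)=\xi(a)\eps(b)+\eps(a)\xi(b),\qquad \xi_V\text{ has a non-zero eigenvalue}.
\end{equation}

\subsection{Q-systems and strings}\label{subse.strings}

Let $\cD$ be a rigid $C^*$-tensor category with simple unit. Its connected Q-systems and their unitary bimodules form a rigid $C^*$-2-category $\cB$ with simple units (see \cite{NY,CHJP}). The trivial Q-system is a 0-cell $o$ with $\cB(o,o)=\cD$. We call 1-morphisms \emph{objects}, and write $XY\in\cB(a,c)$ for the composite of $X\in\cB(a,b)$ and $Y\in\cB(b,c)$. We always use standard solutions of the conjugate equations. Then $d$ is additive and multiplicative, transposes of unitaries are unitary, and Frobenius reciprocity preserves the Hilbert--Schmidt norm $\Tr(t^*t)^{1/2}$.

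Let $X\in\cD$ be simple and let $\cN$ be a tensor subcategory. The sum $Q$ of all summands of $X\ol X$ lying in $\cN$ is a unital $*$-subalgebra of $X\ol X$. It is therefore a connected Q-system, and $X$ is a left $Q$-module.

\begin{definition}
A \emph{string} is an object $V\in\cB(a,a')$ of dimension $\delta$ such that the endomorphisms of each alternating word in $V$ and $\ol V$ are spanned by Temperley--Lieb diagrams.
\end{definition}

We write $V_k$ for the Jones--Wenzl summand of either alternating word of length $k$. To determine which is meant, mark $a$ with $V$ and $a'$ with $\ol V$, keeping the two roles apart if $a=a'$. A word, read from left to right, always leaves a marked 0-cell along its mark. The $V_k$ are simple and obey the $SU(2)$ fusion rules. Their dimensions $d_k$ satisfy $d_{k+1}=\delta d_k-d_{k-1}$, and hence
\begin{equation}\label{eq.dims}
 d_k^2-d_{k-1}d_{k+1}=1,\qquad d_k-d_{k-1}>1\qquad(k\ge1).
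\end{equation}

A simple $X\in\cB(a,c)$ is \emph{free} if $\ol VX$ is simple. Equivalently $\Hom(V_2X,X)=0$, that is, $V_2\not\subset X\ol X$. A general object is free if all its simple summands are. Freeness on the right is defined by conjugation. The next lemma is a form of the torsion-freeness of the $SU(2)$ fusion ring \cite{AD}.

\begin{lemma}\label{le.free}
If $X_0$ is simple and free, then every $V_kX_0$ is simple. Every simple object of $\cB(a,c)$ has this form, for a unique $k$ and a unique $X_0$ up to isomorphism.
\end{lemma}
\begin{proof}
Consider the bipartite graph on the simple objects of $\cB(a,c)$ and $\cB(a',c)$ whose adjacency operator $D$ is left multiplication by $V$ or $\ol V$. Multiplication by $V_k$ is $P_k(D)$, where the $P_k$ are the orthonormal polynomials of the semicircle law. For any vertex $X$ we have $\langle P_k(D)X,X\rangle=0$ for large $k$, since $X\ol X$ has finite length. So the spectral measure at $X$ is a polynomial multiple of the semicircle law.

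It follows that $\|D\|\le2$ and that $D$ has no eigenvectors. Each component is thus infinite, and is one of $A_\infty$, $D_\infty$, $A_{\infty,\infty}$ \cite[\S1.4]{GHJ}. The second has an eigenvector. In the third, $\langle P_{2k}(D)X,X\rangle=1$ for all $k$. So each component is $A_\infty$. Its endpoint $X_0$ is its only free vertex, and the $k$-th vertex is $P_k(D)X_0$.
\end{proof}

\subsection{Tube algebras}\label{subse.tube}

We use the tube algebra of a 2-category as in \cite[\S2.3, \S4]{NY}; see also \cite{GJ}. For $y\in\cB(a,a)$ and $w\in\cB(b,b)$ put
\[
 \Tub(y,w)=\bigoplus_{X\in\cB(a,b)\text{ simple}}\Hom(Xw,yX).
\]
A morphism $t:Xw\to yX$, with $X$ not necessarily simple, defines an element $[t]_X$ supported on the simple summands of $X$. The product is $[s]_X[t]_Y=[(s\otimes1)(1\otimes t)]_{XY}$. The adjoint of $[t]_X$ is supported on $\ol X$ and is obtained by rotating $t^*$. Let $p_y$ be the unit of $\Tub(y,y)$, and let $\tau$ be $\Tr_y$ applied to the component at the unit object.

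Distinct simple $X$ give $\tau$-orthogonal summands, and for simple $X$
\[
 \tau([t]_X[t]_X^*)=\tau([t]_X^*[t]_X)=\Tr(t^*t)/d(X).
\]
Thus, as $y$ and $w$ run through a finite list, the spaces $\Tub(y,w)$ form a $*$-algebra with a faithful positive trace, and $\tau(p_y)=d(y)$. This algebra acts boundedly in its GNS representation, so it generates a finite von Neumann algebra.

\section{The wall is finite modulo the centralizer}\label{se.wall}
\setcounter{lemma}{0}

Let $V\in\cD$ be a self-conjugate string. The case to keep in mind is the comodule category of a CQG algebra containing $A_o(F)$.

\begin{definition}\label{def.cent}
The \emph{centralizer} of $V$ is the full subcategory $\cN\subseteq\cD$ of direct sums of simple objects $Z$ such that $V_2Z$ is simple and isomorphic to $ZV_2$. For $u\in\cD$, the \emph{wall} $\Omega(u)$ is the set of isomorphism classes of free simple $X\in\cD$ such that $Xu$ is not free.
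\end{definition}

\begin{theorem}\label{th.wall}
\begin{enumerate}
\item[(a)] $\cN$ is a tensor subcategory, and $ZX$ is free whenever $Z\in\cN$ and $X$ is free. For each $Z\in\cN$ there is $Z'\in\cN$, unique up to isomorphism, with $ZV\cong VZ'$ and $Z'V\cong VZ$. The operation $Z\mapsto Z'$ respects sums, products, conjugates and simplicity.
\item[(b)] There are unitaries $e_Z:ZVV\to VVZ$, natural in $Z\in\cN$, such that $e_{Z_1Z_2}=(e_{Z_1}\otimes1)(1\otimes e_{Z_2})$. Each has the form $(1\otimes c')(c\otimes1)$ for unitaries $c:ZV\to VZ'$ and $c':Z'V\to VZ$, and satisfies $e_Z(1\otimes\cup)=\cup\otimes1$ for the cup $\cup:1\to VV$.
\item[(c)] Call free simple objects $X,Y$ equivalent, and write $X\sim Y$, if $Y\subset ZX$ for some $Z\in\cN$. Then $\Omega(u)$ meets at most $d(u)^2/(\delta^2-2)$ equivalence classes.
\end{enumerate}
\end{theorem}

The proof of (c) moves $V$ to other 0-cells, so we begin with arbitrary strings $V\in\cB(a,a')$ and $W\in\cB(b,b')$. The following is a form of Ocneanu's biunitarity condition.

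\begin{definition}
A \emph{crossing} of $Z\in\cB(a,b)$ is an object $Z'\in\cB(a',b')$ together with a unitary $c:ZW\to VZ'$ whose Frobenius transform $\hat c:\ol VZ\to Z'\ol W$ is also unitary. An object is \emph{transparent} if it has a crossing.
\end{definition}

Three formal properties will be used. They require of $W$ only that $d(W)=\delta$.
\begin{enumerate}
\item[(C1)] $c'=\hat c^{-1}$ is a crossing of $Z'$. Applying $c$ and $c'$ alternately moves $Z$ across any alternating word. By the definition of $c'$ these unitaries intertwine cups and caps, and hence all Temperley--Lieb diagrams. So $ZW_k$ is isomorphic to $V_kZ$ for even $k$ and to $V_kZ'$ for odd $k$.
\item[(C2)] Crossings can be added and composed. The transpose of $c'$ is a crossing $\ol ZV\to W\ol{Z'}$ of $\ol Z$. With this choice, the cups and caps of $Z$ pass through the string and become those of $Z'$.
\item[(C3)] If $Z$ is simple and free, every unitary $c:ZW\to VZ'$ is a crossing. Indeed, $\hat c$ is a non-zero map from a simple object to an object of the same dimension, and it has the same Hilbert--Schmidt norm as $c$.
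\end{enumerate}

The hypothesis $\delta>2$ enters in the next lemma.

\begin{lemma}\label{le.flat}
\begin{enumerate}
\item[(a)] If $c:ZV\to VZ'$ is a crossing, then $Z$ contains no $V_k$ with $k>0$ even.
\item[(b)] Given crossings $c_i:Z_iW\to VZ_i'$ for $i=1,2$ and a morphism $f:Z_1\to Z_2$, there is a unique $f':Z_1'\to Z_2'$ with $c_2(f\otimes1)=(1\otimes f')c_1$. The operation $f\mapsto f'$ respects composition, adjoints and tensor products, and $f''=f$.
\item[(c)] Transparent objects are free, and their summands are transparent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $Y$ is simple and $YV$ contains an odd $V_j$, then $Y$ is an even $V_k$. So $c$ and $\hat c$ restrict to the parts of $Z$ and $Z'$ made of even $V_k$, and we may discard the rest. Let $V_k$ be the highest summand of $Z$. The same $k$ is highest for $Z'$. Suppose $k>0$, and let $M,M'$ be the multiplicity spaces of $V_k$.

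The space $\Hom(V_kV,VV_k)$ has a basis $\alpha,\beta$ of diagrams compressed by Jones--Wenzl projections. Here $\alpha$ is the identity on $k+1$ strands, while $\beta$ has a cap at the bottom right and a cup at the top left. The Frobenius transform interchanges these two types of diagram. Write the block of $c$ from $V_kV\otimes M$ to $VV_k\otimes M'$ as $\alpha\otimes x+\beta\otimes y$. On the summand $V_{k+1}$, which occurs in no other block, $\alpha=1$ and $\beta=0$. Hence $x$ is unitary. The same argument applied to $\hat c$ shows that $y$ is unitary.

On the summand $V_{k-1}$ the norm of $\beta$ is $d_k/d_{k-1}$. Let $\rho$ be the norm of $\alpha$ there. Since $\alpha$ and $\beta$ have equal Hilbert--Schmidt norms, $d_{k+1}+\rho^2d_{k-1}=d_k^2/d_{k-1}$, so $\rho=1/d_{k-1}$ by \eqref{eq.dims}. Our block of the unitary $c$ therefore has norm at least $(d_k-1)/d_{k-1}>1$, a contradiction.

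(b) In the situation of (a), what remains of $Z$ and $Z'$ consists of copies of the unit, and there $c$ is $1_V$ tensored with a unitary. So for each $\eta:1\to Z$ there is $\eta':1\to Z'$ with $c(\eta\otimes1)=1\otimes\eta'$. Applying this to $Z_2\ol{Z_1}$ and using (C2) gives $f'$. Uniqueness and the compatibilities follow from $1\otimes f'=c_2(f\otimes1)c_1^*$. Taking Frobenius transforms gives $c_2'(f'\otimes1)=(1\otimes f)c_1'$, that is, $f''=f$.

(c) If $Z$ is transparent, so is $Z\ol Z$, which therefore does not contain $V_2$. For a projection $f\in\End(Z)$, part (b) shows that $c$ and $\hat c$ restrict to unitaries on the images of $f$ and $f'$.
\end{proof}

\begin{lemma}\label{le.preserve}
If $Z\in\cB(a,b)$ is transparent and $X\in\cB(b,c)$ is free, then $ZX$ is free.
\end{lemma}
\begin{proof}
We may assume that $X$ is simple. If $ZX$ is not free, then $\Hom(V_2ZX,ZX)\ne0$. As $V_2Z\cong ZW_2$, the simple object $W_2X$ is contained in $UX$, where $U=\ol ZZ$. Since $UW_2\cong W_2U$, induction gives $W_{2n}X\subset W_2^nX\subset U^nX$. Hence $W_{2n}U^n$ and $X\ol X$ have a common simple summand. But $U^n$ is transparent and so free, which means that every simple summand of $W_{2n}U^n$ has dimension at least $d_{2n}$. For large $n$ this exceeds $d(X)^2$.
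\end{proof}

Next we show that there are only two kinds of double coset.

\begin{lemma}\label{le.double}
Let $Z_0$ be simple and free on both sides. Then either $Z_0$ is transparent, or it is \emph{opaque} in the sense that
\[
 \dim\Hom(V_kZ_0W_l,V_mZ_0W_n)=\delta_{km}\delta_{ln}\qquad(k\equiv m,\ l\equiv n \bmod 2).
\]
Every simple $E\in\cB(a,b)$ is either $V_kU$ with $U$ simple and transparent, or $V_kZ_0W_l$ with $Z_0$ opaque.
\end{lemma}
\begin{proof}
By Frobenius reciprocity the displayed space is a sum of spaces $\Hom(V_iZ_0,Z_0W_j)$ with $i,j$ even. These are spaces of maps between simple objects, so they vanish unless $i=j$. If only $i=0$ ever contributes, $Z_0$ is opaque.

Otherwise $V_iZ_0\cong Z_0W_i$ for some $i>0$. Then $V_iV_iZ_0\cong Z_0W_iW_i$, and comparing dimensions of summands gives $V_2Z_0\cong Z_0W_2$. So $\ol VZ_0W$ is reducible, and the simple object $Z_0W$ is not free. Write $Z_0W\cong V_kZ'$ with $k\ge1$. By Frobenius reciprocity the simple object $\ol{V_k}Z_0$ is contained in $Z'\ol W$. Hence $d_kd(Z_0)\le\delta d(Z')=\delta^2d(Z_0)/d_k$, which forces $k=1$. By (C3), $Z_0$ is transparent.

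Given $E$, use Lemma \ref{le.free} to remove factors alternately on the left and on the right. Each removal divides the dimension by at least $\delta$, so we arrive at some $Z_0$, free on both sides, with $E\subset V_kZ_0W_l$. If $Z_0$ is opaque, this is an isomorphism. If it is transparent, move it across $W_l$ by (C1) and apply Lemma \ref{le.free}.
\end{proof}

We return to the self-conjugate string $V\in\cD$. The last ingredient splits off the largest transparent left factor of a free object.

\begin{proposition}\label{prop.split}
Let $X\in\cD$ be simple and free. There are a string $W\in\cB(b,b')$, a transparent $Z\in\cB(o,b)$ and a free simple $Y\in\cB(b,o)$ such that $X\cong ZY$ and the unit is the only transparent simple summand of $Y\ol Y$.
\end{proposition}
\begin{proof}
By (C2) and Lemma \ref{le.flat}, the transparent objects of $\cD$ form a tensor subcategory. Let $Q$ be the corresponding part of $X\ol X$. It is a connected Q-system, with multiplication $m$ say. Choose a crossing $c:QV\to VQ'$. By Lemma \ref{le.flat}(b), $Q'$ is a connected Q-system with multiplication $m'$, and
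\begin{equation}\label{eq.mult}
 c(m\otimes1)=(1\otimes m')(c\otimes1)(1\otimes c).
\end{equation}
Let $b$ and $b'$ be the 0-cells $Q$ and $Q'$. Let $Z$ and $Z'$ be $Q$ and $Q'$ as right modules over themselves, and let $Y$ be $X$ as a left $Q$-module. Then $ZY\cong X$, so $Y$ is simple. The objects $Z,Z'$ are simple and have equal dimensions. They are free, because $Z\ol Z=Q$ and $Z'\ol{Z'}=Q'$ are transparent.

Let $W$ be the right $Q'$-module $VQ'$, with the left $Q$-action transported from $QV$ by $c$. By \eqref{eq.mult} this action is $(1\otimes m')(c\otimes1)$, so it commutes with the right action. Thus $W\in\cB(b,b')$ and $ZW\cong VZ'$. Hence $d(W)=\delta$, and this isomorphism can be chosen to be a crossing by (C3).

By (C1), the endomorphism algebra of an alternating word in $W,\ol W$ embeds in $\End(wZ)$ or $\End(wZ')$, where $w$ is the corresponding word in $V,\ol V$. By Lemma \ref{le.free} the latter algebra equals $\End(w)$. Temperley--Lieb diagrams are linearly independent when $\delta\ge2$, so comparing dimensions shows that $W$ is a string.

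The space $\Hom(W_2Y,Y)$ embeds in $\Hom(ZW_2Y,ZY)\cong\Hom(V_2X,X)=0$, so $Y$ is free. Finally, let $U$ be the transparent part of $Y\ol Y$. Then $ZU\ol Z$ is a transparent summand of $X\ol X$, so it is contained in $Q=Z\ol Z$. This forces $d(U)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.wall}]
A simple transparent $Z\in\cD$ is free and satisfies $V_2Z\cong ZV_2$, so it lies in $\cN$. Conversely, a simple $Z\in\cN$ is free on both sides, because $V_2Z$ and $ZV_2$ are simple. It is not opaque, so it is transparent. Thus $\cN$ consists of the transparent objects of $\cD$. Part (a) now follows from (C1), (C2) and Lemmas \ref{le.free}, \ref{le.flat} and \ref{le.preserve}. For (b), put $e_Z=(1\otimes c')(c\otimes1)$ for any crossing $c$. The identity $f''=f$ shows that $e_Z$ is natural, and in particular independent of $c$. Multiplicativity follows by composing crossings, and the identity for the cup is part of (C1).

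We prove (c). Let $X_1,\dots,X_n\in\Omega(u)$ be pairwise inequivalent. Write $X_i\cong Z_iY_i$ as in Proposition \ref{prop.split}, with strings $W^i\in\cB(b_i,b_i')$. By Lemma \ref{le.preserve}, $Y_iu$ is not free. So it contains $W^i_kY$ for some $k\ge1$ and some simple $Y$. By Frobenius reciprocity $\ol{W^i_k}Y_i\subset Y\ol u$. Putting $w=u\ol u$, we get
\[
 W_2^iY_i\subset W^i_k\ol{W^i_k}Y_i\subset Y_iw.
\]
Choose $t_i:Y_iw\to W_2^iY_i$ non-zero, and set $T_i=[t_i]_{Y_i}\in\Tub(W_2^i,w)$. We work in the finite von Neumann algebra of \S\ref{subse.tube} for the list consisting of $w$ and all $W_2^i$, $1_{b_i}$, $1_{b_i'}$.

\emph{Step 1: lowest weight projections} (compare \cite{Jon}). Fix $i$ and omit it. For $k\ge1$ the space $\Hom(W_k,W_2W_k)$ is spanned by the usual trivalent vertex, which is non-zero. Let $s_k$ be its class in $\Tub(W_2,1_b)$ or $\Tub(W_2,1_{b'})$, according to the parity of $k$, and put $s_0=0$. For $k\ge2$, the product $s_1[1]_{W_{k-1}}$ is a non-zero multiple of $s_k$ plus a multiple of $s_{k-2}$. So every $s_k$ lies in the right ideal generated by $s_1$.

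Let $h$ be $p_{W_2}$ minus the left support of $s_1$. Then $hs_k=0$ for all $k$. The left and right supports of $s_1$ have the same trace, and the latter lies under $p_{1_{b'}}$. Therefore
\[
 \tau(h)\ge d_2-1=\delta^2-2.
\]

\emph{Step 2: orthogonality.} The element $T_iT_j^*$ is a sum of components in $\Hom(EW_2^j,W_2^iE)$, where $E$ runs over the simple summands of $Y_i\ol{Y_j}$. Apply Lemma \ref{le.double} to $E$.

Suppose $E=W^i_kZ_0W^j_l$ with $Z_0$ opaque. The space of components is zero unless $k,l\ge1$. In that case it is spanned by the tensor product of the vertex $W^i_k\to W^i_2W^i_k$, the identity of $Z_0$, and the vertex $W^j_lW^j_2\to W^j_l$. So the component is a right multiple of $s_k$, and $h_i$ kills it.

Suppose $E=W^i_kU$ with $U$ transparent. Then $Y_i\subset W^i_kUY_j$. Both $Y_i$ and $UY_j$ are free, so $k=0$ by Lemma \ref{le.free}. Now $X_i\subset(Z_iU\ol{Z_j})X_j$ with $Z_iU\ol{Z_j}\in\cN$, and hence $i=j$. By Proposition \ref{prop.split}, $E$ is the unit.

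The component of $T_iT_i^*$ at the unit is $\kappa_ip_{W_2^i}$, where $\kappa_i=\tau(T_iT_i^*)/d_2>0$. We conclude that $h_iT_iT_j^*=\delta_{ij}\kappa_ih_i$.

\emph{Step 3: counting.} The elements $x_i=\kappa_i^{-1/2}h_iT_i$ satisfy $x_ix_j^*=\delta_{ij}h_i$. So the $x_i^*x_i$ are mutually orthogonal projections under $p_w$, of traces $\tau(h_i)$. Hence $n(\delta^2-2)\le\tau(p_w)=d(u)^2$.
\end{proof}

\section{In type \texorpdfstring{$\FP_2$}{FP2} the centralizer is finitely generated}\label{se.fg}
\setcounter{lemma}{0}

Let $B$ be a CQG algebra containing $A=A_o(F)$ as a Hopf $*$-subalgebra. Let $\cD$ be its category of finite-dimensional unitary comodules, and let $\cN$ be the centralizer of $V$.

\begin{theorem}\label{th.fg}
If $B$ is of type $\FP_2$, then the tensor category $\cN$ is generated by a single object.
\end{theorem}

The idea is to cut a cocycle along one component of the wall, in the spirit of Dunwoody's tracks \cite{Dun}.

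By Lemma \ref{le.fp1} there is a self-conjugate comodule $u=1\oplus V\oplus\cdots$ whose coefficients generate $B$. The elements $\tilde u_{ij}=u_{ij}-\delta_{ij}$ generate the left module $B^+$, subject to finitely many relations
\begin{equation}\label{eq.rel}
 \sum_{i,j}b_{ij}\tilde u_{ij}=0.
\end{equation}
Fix $r\ge1$ such that all the $b_{ij}$ in these relations lie in $B(u^r)$.

Call free simple objects $X,Y$ \emph{$n$-close} if $V_kY\subset Xu^n$ for some $k$. By Frobenius reciprocity and Lemma \ref{le.free}, this relation is symmetric and satisfies the triangle inequality. Put $\Omega=\Omega(u)$. It contains every simple $Z\in\cN$, since $Zu\supset VZ'$. Join two elements of $\Omega$ when they are $2r$-close, and let $\Omega_1$ be the connected component of $1$.

\begin{proposition}\label{prop.conn}
Every simple object of $\cN$ lies in $\Omega_1$.
\end{proposition}
\begin{proof}
For free simple $X$ put $B_X=AB(X)=\bigoplus_kB(V_kX)$. By Lemma \ref{le.free}, $B$ is the direct sum of the $B_X$, and multiplication $A\otimes B(X)\to B_X$ is bijective. With $\xi$ as in \eqref{eq.xi}, define $f\in B^*$ by $f(ax)=\xi(a)\eps(x)$ for $a\in A$ and $x\in B(X)$, $X$ free. Then
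\begin{equation}\label{eq.leibniz}
 f(ay)=\xi(a)\eps(y)+\eps(a)f(y)\qquad(a\in A,\ y\in B).
\end{equation}
Make $B^*$ a left $B$-module by $(b\cdot g)(y)=g(yb)$. It has the submodule
\[
 M=\{g\in B^*: g(ay)=\eps(a)g(y)\text{ for all }a\in A,\ y\in B\}.
\]
By \eqref{eq.leibniz}, $\tilde u_{ij}\cdot f\in M$. If $X\notin\Omega$, then $Xu$ is free and $f$ vanishes on $B(X)B(u)$. So $\tilde u_{ij}\cdot f$ vanishes on $B_X$ for such $X$.

Let $g_{ij}\in M$ agree with $\tilde u_{ij}\cdot f$ on $B_X$ for $X\in\Omega_1$, and vanish on all other $B_X$. We claim that $\sum b_{ij}\cdot g_{ij}=0$ for each of the relations \eqref{eq.rel}. The value of this sum on $B_X$ depends only on the restrictions of the $g_{ij}$ to those $B_Y$ with $Y$ $r$-close to $X$. Any two such $Y$ are $2r$-close, so those lying in $\Omega$ are either all in $\Omega_1$ or all outside it. In the first case the sum agrees on $B_X$ with $(\sum b_{ij}\tilde u_{ij})\cdot f=0$. In the second case each term vanishes on $B_X$.

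There is thus a $B$-linear map $\varphi:B^+\to M$ with $\varphi(\tilde u_{ij})=g_{ij}$. Define $\psi\in B^*$ by $\psi(1)=0$ and $\psi(b)=\varphi(b)(1)$ for $b\in B^+$. Linearity gives
\begin{equation}\label{eq.psi}
 \psi(yb)=\varphi(b)(y)\qquad(y\in B,\ b\in B^+).
\end{equation}
Since $\varphi$ takes values in $M$, we get $\psi(ay)=\psi(a)\eps(y)+\eps(a)\psi(y)$ for $a\in A$ and $y\in B$. Since $1\in\Omega_1$, the functionals $\psi$ and $\xi$ agree on the generators $v_{ij}$, and hence on $A$. So $\psi$ also satisfies \eqref{eq.leibniz}.

Suppose that a simple $Z\in\cN$ lies outside $\Omega_1$. Then so does $Z'$, which is $1$-close to it. By \eqref{eq.psi}, $\psi(ya)=\psi(y)\eps(a)$ for $y\in B_Z+B_{Z'}$ and $a\in B(V)$. As $B(Z)B(V)\subseteq B_{Z'}$, we may apply this twice. Together with \eqref{eq.leibniz} we obtain
\[
 \psi_{ZVV}=\psi_Z\otimes1\otimes1,\qquad
 \psi_{VVZ}=\xi_V\otimes1\otimes1+1\otimes\xi_V\otimes1+1\otimes1\otimes\psi_Z.
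\]
These operators are similar, because $ZVV\cong VVZ$. Let $\mu\neq0$ be an eigenvalue of $\xi_V$. Then the spectrum of $\psi_Z$, a non-empty finite set, is stable under translation by $2\mu$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.fg}]
By Theorem \ref{th.wall}(c) we can choose representatives $X_1=1,X_2,\dots,X_m$ of the equivalence classes that meet $\Omega$. Only finitely many free simple $Y$ are $2r$-close to some $X_i$. For each such $Y$ that is equivalent to some $X_j$, choose $Z_Y\in\cN$ with $Y\subset Z_YX_j$. Let $\cN_0$ be the tensor subcategory generated by the finitely many $Z_Y$ and $Z_Y'$. It is stable under $Z\mapsto Z'$.

We claim that every $X\in\Omega_1$ satisfies $X\subset ZX_i$ for some $Z\in\cN_0$ and some $i$. This holds for $X=1$. Suppose that it holds for $X$, and let $\tilde X\in\Omega$ be $2r$-close to $X$. Then some $V_k\tilde X$ lies in $ZX_iu^{2r}$, and hence in $ZV_lY$ for some $l$ and some free simple $Y$ that is $2r$-close to $X_i$. We have $ZV_lY\cong V_l\tilde ZY$ with $\tilde Z\in\{Z,Z'\}$, and $\tilde ZY$ is free. By Lemma \ref{le.free}, $\tilde X\subset\tilde ZY$. In particular $Y\sim\tilde X\sim X_j$ for some $j$, and so $\tilde X\subset\tilde ZZ_YX_j$. This proves the claim.

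By Proposition \ref{prop.conn} the claim applies to every simple $X\in\cN$. For these $X\sim1$, so $i=1$ and $X\in\cN_0$. Hence $\cN=\cN_0$.
\end{proof}

The \emph{commensurator} of $A$ in $B$ (see \cite{SVV}) is spanned by the coefficients of those simple comodules whose double coset is a finite union of left cosets and of right cosets.

\begin{corollary}
If $B$ is of type $\FP_2$, the commensurator of $A$ in $B$ is finitely generated.
\end{corollary}
\begin{proof}
The double coset of a simple $Z\in\cN$ consists of the cosets of $Z$ and $Z'$, on either side. That of an opaque $Z_0$ contains the infinitely many free objects $Z_0V_{2l}$. By Lemma \ref{le.double}, the commensurator is generated by $V$ and $\cN$.
\end{proof}

\section{Applications}\label{se.appl}

\subsection{An integrality constraint}

\begin{proposition}\label{prop.integral}
Let $B\supseteq A_o(F)$ be a CQG algebra of type $\FP_2$. There is a finitely generated subring $R\subset\bC$ with the following property. If $z\in B$ is group-like and $(zv_{ij}z^{-1})_{ij}=gvg^{-1}$ for a $*$-character $g$ of $A_o(F)$, then all eigenvalues of $g$ are integral over $R$.
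\end{proposition}
\begin{proof}
By Theorem \ref{th.fg} there is $Z\in\cN$ such that each simple object of $\cN$ occurs in some power $Z^n$. Fix bases of $Z$ and $V$, and let $R$ be generated by the matrix entries of $e_Z$. By Theorem \ref{th.wall}(b), every $e_{Z^n}$ has entries in $R$.

Regard $z$ as a one-dimensional comodule. The matrix $g^{-1}$ is a unitary comodule map $zV\to Vz$, so $z\in\cN$ by (C3). As $zV$ is simple, $e_z$ is a multiple of $g^{-1}\otimes g^{-1}$. Both fix the cup, so they are equal.

Let $\zeta\in Z^n$ span a copy of $z$. Naturality gives
\[
 e_{Z^n}(\zeta\otimes\eta)=(g^{-1}\otimes g^{-1})\eta\otimes\zeta\qquad(\eta\in VV).
\]
If $\lambda$ is an eigenvalue of $g$, then $\lambda^{-2}$ is therefore an eigenvalue of the composite of $e_{Z^n}$ with the flip $(VV)\otimes Z^n\to Z^n\otimes(VV)$. This composite is a square matrix over $R$, so $\lambda^{-1}$ is integral over $R$. Applying this to $z^{-1}$ finishes the proof.
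\end{proof}

\begin{lemma}\label{le.ring}
For a finitely generated subring $R\subset\bC$ there is $m\ge1$ such that every rational number integral over $R$ lies in $\bZ[1/m]$.
\end{lemma}
\begin{proof}
By the Nullstellensatz there is a $\bQ$-algebra map from $\bQ R$ to a number field. It sends the generators of $R$ to elements integral over $\bZ[1/m]$, for some $m$. A rational number integral over $R$ is then integral over $\bZ[1/m]$, which is integrally closed.
\end{proof}

\subsection{Twisted wreath products}

Let $\mathbb T_\bQ=\{\mu\in\bQ(i):|\mu|=1\}$. We fix $A$ and a homomorphism $\mu\mapsto g_\mu$ from $\mathbb T_\bQ$ to its character group in one of two ways:
\begin{itemize}
\item $A=\mathcal O(O_N^+)$ with $N\ge3$, and $g_\mu$ is the rotation through $\arg\mu$ in the first two coordinates;
\item $A=\mathcal O(SU_q(2))$ with $q\in\bQ\cap(0,1)$, and $g_\mu=\mathrm{diag}(\mu,\mu^{-1})$.
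\end{itemize}
In both cases $\mu$ and $\mu^{-1}$ are eigenvalues of $g_\mu$.

Let $P=\bigotimes_{n\in\bZ}A$, and identify $A$ with the factor at $0$. The group $G=\mathbb T_\bQ^{\bZ}\rtimes\Sym(\bZ)$ acts on $P$ by Hopf $*$-automorphisms: a sequence $(\mu_n)$ conjugates the $n$-th copy of $v$ by $g_{\mu_n}$, and permutations permute the factors. Let $\Gamma=\bZ\wr\bZ$, with lamp generator $s$ and shift $t$. A sequence $\lambda=(\lambda_n)_{n\in\bZ}$ in $\mathbb T_\bQ$ determines a homomorphism $\Gamma\to G$, sending $s$ to $\lambda$ and $t$ to $n\mapsto n+1$. Put
\[
 A(\lambda)=P\rtimes\Gamma.
\]
This is a CQG algebra in which the elements of $\Gamma$ are group-like \cite{Wan}. It is generated by the $v_{ij}$, $s^{\pm1}$ and $t^{\pm1}$.

\begin{theorem}\label{th.wreath}
Let $L\le\mathbb T_\bQ$ be the group generated by the $\lambda_n$.
\begin{enumerate}
\item[(a)] $A(\lambda)$ embeds in a CQG algebra of type $\FP_2$ if and only if $L$ is finitely generated.
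\item[(b)] If $\lambda$ is computable, then $A(\lambda)$ embeds in a finitely presented CQG algebra if and only if $L$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $A(\lambda)\subseteq B$ with $B$ of type $\FP_2$. The group-like element $t^{-n}st^n$ conjugates $v$ to $g_{\lambda_n}vg_{\lambda_n}^{-1}$. By Proposition \ref{prop.integral} and Lemma \ref{le.ring}, all the rational numbers $\lambda_n+\lambda_n^{-1}$ lie in a single ring $\bZ[1/m]$. So every $\lambda_n$ is a unit of $\bZ[i,1/m]$. These units form a finitely generated abelian group, and hence $L$ is finitely generated. This proves necessity in (a) and (b).

Now assume that $L$ is finitely generated. We adapt Cornulier's presentation of permutational wreath products \cite{Cor}. Let $K=L^{(\bZ)}\rtimes\FSym(\bZ)\le G$ be formed from finitely supported sequences and permutations. The image of $\Gamma$ normalizes $K$, so we can form $\Gamma_1=K\rtimes\Gamma$. This group maps to $G$, and thus acts on $P$ and, 2-transitively, on $\bZ$. If $\lambda$ is computable, so is the action of $\Gamma$ on $K$, and $\Gamma_1$ has solvable word problem.

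The stabilizer $\Lambda\le\Gamma_1$ of $0$ is finitely generated. Indeed, it contains $s$ and $t_0=(0\ 1)t$, which map to generators of $\Gamma$. Since $t_0$ acts on $\bZ\setminus\{0\}$ as a single infinite cycle, $\Lambda\cap K$ is generated by the conjugates, under powers of $t_0$, of the transposition $(1\ 2)$ and of the copies of $L$ at $0$ and $1$. By 2-transitivity $\Gamma_1=\langle\Lambda,t\rangle$, so it too is finitely generated.

We claim that $P\rtimes\Gamma_1$ is the quotient of the free product $A*\bC\Gamma_1$ by the finitely many relations
\begin{equation}\label{eq.pres}
 \gamma v_{ij}\gamma^{-1}=\gamma\cdot v_{ij},\qquad [v_{ij},tv_{kl}t^{-1}]=0,
\end{equation}
where $\gamma$ runs over generators of $\Lambda$. In that quotient, send an element $a$ of the $n$-th factor of $P$ to $\gamma(\gamma^{-1}\cdot a)\gamma^{-1}$, for any $\gamma\in\Gamma_1$ with $\gamma(0)=n$. The first relations make this independent of $\gamma$. The second relations and 2-transitivity make the images of distinct factors commute. We get a $\Gamma_1$-equivariant map out of $P$, and with it an inverse to the obvious map onto $P\rtimes\Gamma_1$.

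Embed $\Gamma_1$ in a group $\Gamma_2$ that is of type $\FP_2$ in case (a), by \cite{Lea}, and finitely presented in case (b), by \cite{Hig}. Let
\[
 B=(P\rtimes\Gamma_1)*_{\bC\Gamma_1}\bC\Gamma_2.
\]
This pushout is a CQG algebra \cite[\S2]{Chi}. In each factor $\bC\Gamma_1$ has a bimodule complement, and $B$ is the direct sum of $\bC\Gamma_1$ and the alternating tensor products of these complements. So $B$ contains $P\rtimes\Gamma_1$, and hence $A(\lambda)$. Finally, $B$ is the quotient of $A*\bC\Gamma_2$ by the relations \eqref{eq.pres}. It is therefore of type $\FP_2$ in case (a), by \S\ref{subse.cqg}, and finitely presented in case (b).
\end{proof}

\subsection{Counterexamples to the embedding theorems}

Let $k$ be $\bQ$ or $\bQ(i)$. We say that a CQG algebra \emph{has solvable word problem over $k$} if it is the complexification of a finitely generated Hopf $*$-algebra over $k$ in which an algorithm decides whether a given polynomial in the generators vanishes. Such an algebra is recursively presented over $k$.

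\begin{theorem}\label{th.higman}
There is a finitely generated CQG algebra of Kac type, with solvable word problem over $\bQ$, that embeds in no CQG algebra of type $\FP_2$. In particular, it embeds in no finitely presented CQG algebra. There is also a coamenable CQG algebra, with solvable word problem over $\bQ(i)$, that admits no such embedding.
\end{theorem}
\begin{proof}
Take $\lambda_n=(n+i)/(n-i)$. Then $\lambda_n+\lambda_n^{-1}=2(n^2-1)/(n^2+1)$, whose denominator is divisible by every odd prime factor of $n^2+1$. Infinitely many primes occur, so $L$ is not finitely generated. By Theorem \ref{th.wreath}, $A(\lambda)$ embeds in no CQG algebra of type $\FP_2$.

For $A=\mathcal O(O_N^+)$, the algebra $A(\lambda)$ is defined over $\bQ$ and has involutive antipode. For $A=\mathcal O(SU_q(2))$ it is defined over $\bQ(i)$, and it is coamenable because $SU_q(2)$ is coamenable and $\Gamma$ is amenable.

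It remains to solve the word problem. Any polynomial in the generators can be effectively rewritten as a finite sum $\sum p_\gamma\gamma$ with $p_\gamma\in P$ and distinct $\gamma\in\Gamma$. It vanishes if and only if the Haar state of $P$, which is faithful, kills each $p_\gamma^*p_\gamma$. That state is a tensor product of Haar states of $A$. The values of the latter on monomials of degree $n$ are the entries of the orthogonal projection of $V^n$ onto the span of the Temperley--Lieb vectors. These vectors have explicit rational coordinates, so the values can be computed.
\end{proof}

\begin{remark}
A monomorphism of $C^*$-algebraic compact quantum groups is a morphism that is injective on the underlying CQG algebras \cite[\S5]{Chi}. The same examples therefore work in that category.
\end{remark}

\begin{remark}
Two cases are not covered by the argument. Lemma \ref{le.flat}(a) is false for $\delta=2$, where the flip is a crossing, and we do not know whether Theorem \ref{th.wreath} holds for $SU(2)$ itself. Also, Section \ref{se.wall} relies on positivity, so we make no claim about embeddings into finitely presented Hopf algebras that are not CQG algebras.
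\end{remark}

\end{document}
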